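\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\GG{\mathbf{G}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\BN{\mathcal{BN}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Conics on the quadric threefold and rank two Brill-Noether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rank two Brill-Noether theory on a smooth complex projective curve $C$ of genus $g$ studies the loci
$$\BN_C(d,k):=\{E \mbox{ stable of rank } 2 \mbox{ and degree } d \ :\ h^0(C,E)\geq k\}.$$
For $k=4$ the expected dimension is $4d-4g-11$, which changes sign between $d=g+2$ and $d=g+3$. The two principal results of Farkas and Ortega, \cite{FO1} Theorems 1.1 and 1.4, deal with these two degrees in odd genus. We prove both by one elementary construction. The first exhibits a component of excess dimension.

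\begin{theorem}\label{existence}
If $a\geq 2$ and $C$ is a general curve of genus $2a+1$, then $\BN_C(2a+4,4)$ is non-empty and has an irreducible component of dimension exactly $2$.
\end{theorem}

The condition $a\geq 2$, left implicit in \cite{FO1}, is needed because the locus is empty in genus $3$. For this fact, and for the case of genus $5$, see \cite{GMN} Section 5.

The second result concerns the conjecture of Mercat \cite{Me} that a semistable rank $2$ bundle with $1\leq \mu(E)\leq \Cliff(C)+2$ satisfies
\begin{equation}\label{mercat}
h^0(C,E)\leq 2+\frac{\deg E-2}{\Cliff(C)+1}.
\end{equation}

\begin{theorem}\label{counter}
For every $a\geq 5$ there is a smooth curve $C$ of genus $2a+1$ with $\Cliff(C)=a$ and $\BN_C(2a+3,4)\neq\emptyset$. Inequality (\ref{mercat}) fails on this curve.
\end{theorem}

In \cite{FO1} the two theorems have unrelated proofs. Theorem \ref{existence} is approached through a stack of limit linear series carrying elements in the kernel of a multiplication map, followed by a determinantal estimate which bounds the dimension from below. Theorem \ref{counter} is proved on a $K3$ surface. Knutsen's theorem \cite{K}, which rests on the surjectivity of the period map, supplies the surface, and the theorem of Green and Lazarsfeld \cite{GL} reduces the Clifford index to a case analysis in its Picard lattice. The later constructions known to us, such as \cite{LN} and \cite{FO2}, follow the same route, and the results of \cite{BF} also rely on $K3$ surfaces.

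We work instead with curves $C$ on a smooth quadric $Q\subset\PP^4$, and take for $E$ the restriction of the spinor bundle. Three general points of $C$ lie on a conic in $Q$. Attaching this conic and smoothing raises both degree and genus by $2$. The operation preserves the vanishing of $H^1(C,T_Q|_C)$, and this gives Theorem \ref{existence}, starting from a canonical curve of genus $5$. It also preserves the maximality of the Clifford index, and this reduces Theorem \ref{counter} to genus $11$. There we glue a curve of genus $4$ to an elliptic curve at seven \emph{general} points. Such a curve embeds in $Q$, and the gonality of a smoothing is found by counting parameters. Apart from textbook facts on curves and their deformations, we quote three classical results, each stated where it is used: Atiyah's classification of bundles on an elliptic curve, Cayley's count of quadrisecant lines, and the bound of \cite{FHL} on the dimension of the family of minimal pencils. None of the three is needed for Theorem \ref{existence}.

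Several ingredients come from earlier work. The link between bundles with four sections and quadrics is that of \cite{GMN} and \cite{FO1}. The smoothing technique is due to Sernesi \cite{S} and Hartshorne--Hirschowitz \cite{HH}. Farkas \cite{F} controls the gonality of space curves while attaching lines and conics, using the same bound on minimal pencils; see also \cite{H}. Our reducible curve of genus $11$ is modelled on the decomposition of $C$ as a hyperplane section plus an elliptic curve on the $K3$ surface of \cite{FO1}. Closest to Section 4 are two recent papers which also argue by induction on degree and genus. Robu \cite{R} finds components of the expected dimension in the locus of series $\mathfrak g^4_d$ lying on a quadric. Lian \cite{Li} determines when a general curve has a non-degenerate map $f$ to a smooth quadric with $H^1(f^*T_Q)=0$. The vanishing in Proposition \ref{general} is essentially a special case of his theorem, and we claim no novelty for it. He also passes elliptic normal curves through prescribed points of a hyperplane section of a quadric; Proposition \ref{septic} is an analogue in degree $7$, proved differently. The proof of Theorem \ref{counter} appears to be new. We do not treat its variant in even genus, which is stated without proof in \cite{FO1}.

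Section 2 contains the two lemmas common to both proofs. Theorem \ref{counter} is proved in Section 3, and Theorem \ref{existence} in Section 4, which depends only on Section 2.

\section{Curves on the quadric threefold}

Let $V$ be a vector space with basis $e_1,\ldots,e_4$, and let $\GG\subset\PP^5$ be the Grassmannian of its rank $2$ quotients, with universal quotient $V\otimes\OO_{\GG}\to\E$. The element
$$\eta:=e_1\wedge e_2-e_3\wedge e_4\in \textstyle\bigwedge^2V=H^0(\GG,\OO_{\GG}(1))$$
cuts out a smooth quadric threefold $Q\subset\PP^4$. This is the Lagrangian Grassmannian of $\eta$, so $T_Q=\mathrm{Sym}^2\E|_Q$ and $T_Q(-1)=\mathcal{E}nd_0(\E|_Q)$, the bundle of traceless endomorphisms. A curve in $Q$ is \emph{non-degenerate} if it spans $\PP^4$. Normal bundles are taken in $Q$ unless otherwise indicated.

\begin{lemma}\label{stable}
Let $C\subset Q$ be a smooth non-degenerate curve of degree $d\leq 2\gon(C)$. Then $E:=\E|_C$ belongs to $\BN_C(d,4)$.
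\end{lemma}

\begin{proof}
The kernel of $\bigwedge^2V\to H^0(C,\det E)$ is spanned by $\eta$, which is indecomposable. Hence any two independent vectors of $V$ give generically independent sections of $E$. It follows that $h^0(E)\geq 4$, and that $V\to H^0(B)$ has rank at least $3$ for every quotient line bundle $B$ of $E$. Therefore $\deg B>\gon(C)\geq d/2$.
\end{proof}

Let $X=C\cup F\subset Q$ be a nodal union of two smooth curves meeting in a set $\Gamma$. Recall from \cite{HH} that $N_X|_C$ is the sheaf of sections of $N_C$ which may have simple poles along $\Gamma$ in the direction of $F$, and that a section of $N_X$ smooths the node $p$ to first order exactly when it has a pole at $p$. We write $N_X^p\subset N_X$ and $N_C^p\subset N_X|_C$ for the subsheaves of sections with no pole at $p$. Both have colength one.

\begin{lemma}\label{smoothing}
Assume that $H^1(F,T_Q|_F(-\Gamma))=0$, and that $H^1(C,N_C^p)=0$ for every $p\in\Gamma$. Then $X$ deforms in $Q$ to a smooth curve $C'$ with $H^1(N_{C'})=0$.
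\end{lemma}

\begin{proof}
The map $T_Q|_F\to N_X|_F$ is generically surjective, so $H^1(N_X|_F(-\Gamma))=0$. The sequence
$$0\longrightarrow N_X|_F(-\Gamma)\longrightarrow N_X^p\longrightarrow N_C^p\longrightarrow 0$$
gives $H^1(N_X^p)=0$ for all $p$. Thus $H^1(N_X)=0$, the Hilbert scheme of $Q$ is smooth at $[X]$, and a general tangent vector smooths every node. The vanishing of $H^1(N_{C'})$ follows by semicontinuity.
\end{proof}

\noindent\emph{Attaching a conic.} Let $C\subset Q$ be smooth and non-degenerate with $H^1(N_C)=0$, and let $\Gamma\subset C$ consist of three general points. By the General Position Theorem, their plane meets $C$ in the reduced scheme $\Gamma$. No two of the points are orthogonal for the quadratic form, since $C$ lies in no tangent hyperplane of $Q$. Their Gram determinant is therefore non-zero, and the plane cuts $Q$ in a smooth conic $R$. From $T_R\cong\OO_R(1)\cong\OO_{\PP^1}(2)$ and $N_R=\OO_R(1)^{\oplus 2}$ we get
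\begin{equation}\label{conic}
T_Q|_R(-\Gamma)\cong\OO_{\PP^1}(-1)^{\oplus 3}\quad\mbox{and}\quad \OO_R(1)(-\Gamma)\cong\OO_{\PP^1}(-1).
\end{equation}
As $N_C\subset N_C^p$ has finite colength, Lemma \ref{smoothing} applies to $C\cup R$. We denote a general smoothing by $C^+$. It is non-degenerate, and
$$\deg C^+=\deg C+2,\qquad g(C^+)=g(C)+2,\qquad H^1(N_{C^+})=0.$$

\section{Counterexamples to Mercat's conjecture}

Recall that $\Cliff(C)$ is the minimum of $\Cliff(B):=\deg B-2h^0(B)+2$ over the line bundles with $h^0(B),h^1(B)\geq 2$. It is at most $\lfloor (g-1)/2\rfloor$, and by Serre duality it is attained in degree at most $g-1$. A curve of genus $2a+1$ and Clifford index $a$ has no $\mathfrak g^1_{a+1}$.

We specialize linear series by a standard twisting argument, cf.\ \cite{E}.

\begin{lemma}\label{limit}
Let $X=C\cup_\Gamma F$ be a connected nodal curve with two smooth components. Suppose that the general fibre of a one-parameter smoothing of $X$ carries a $\mathfrak g^r_k$. Then there are a subset $\Gamma'\subset\Gamma$ and a line bundle $A$ on the partial normalization $C\cup_{\Gamma'}F$ such that
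$$\deg A=k-|\Gamma\setminus\Gamma'|,\qquad h^0(A)\geq r+1,\qquad 0\leq\deg A|_F<|\Gamma'|.$$
\end{lemma}

\begin{proof}
After a finite base change, the series comes from a Weil divisor $Z$ on the total space, which is a normal surface with singularities of type $xy=t^j$. For $m\in\mathbb Z$ the sheaf $\cA_m:=\OO(Z+mF)$ is reflexive, so its restriction to $X$ is torsion free of rank one. This restriction is thus the direct image of a line bundle $A_m$ on some $C\cup_{\Gamma_m}F$. Constancy of the Euler characteristic gives $\deg A_m=k-|\Gamma\setminus\Gamma_m|$, and semicontinuity gives $h^0(A_m)\geq r+1$.

Since $C+F$ is principal near $X$, we have $\cA_{m+1}\cong\Ker(\cA_m\to A_m|_C)$. This kernel surjects onto $A_m|_F(-\Gamma_m)$, which is therefore $A_{m+1}|_F$. So the degrees $d_m:=\deg A_m|_F$ satisfy $d_{m+1}=d_m-|\Gamma_m|$. A positive multiple of $F$ is Cartier and has negative degree on $F$, hence $d_m\to\mp\infty$ as $m\to\pm\infty$. Choose $m$ with $d_m\geq 0>d_{m+1}$.
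\end{proof}

\begin{proposition}\label{step}
Let $C\subset Q$ be a smooth non-degenerate curve of genus $2a+1\geq 7$ with $H^1(N_C)=0$ and $\Cliff(C)=a$. Then $\Cliff(C^+)=a+1$.
\end{proposition}

\begin{proof}
By \cite{FHL}, a curve with $\dim W^1_k\geq 2$ has a $\mathfrak g^1_{k-1}$. Since $C$ has no $\mathfrak g^1_{a+1}$, we have $\dim W^1_{a+2}(C)\leq 1$ and $W^2_{a+2}(C)=\emptyset$. The divisors belonging to a $\mathfrak g^1_{a+2}$ thus depend on at most two parameters, and none of them contains the general triple $\Gamma$.

Suppose that $C^+$ has a $\mathfrak g^r_k$ with $r\geq 1$, $k\leq 2a+2$ and $k-2r\leq a$. Apply Lemma \ref{limit} to $C\cup_\Gamma R$ and put $B:=A|_C$. As $\deg A|_R<|\Gamma'|$, the sections of $A$ inject into those of $B$. Hence $h^0(B)\geq r+1$ and $h^1(B)\geq 2a+1-(k-r)\geq a/2>1$. It follows that
$$a\leq\Cliff(B)\leq\deg B-2r\leq k-2r\leq a.$$
So $\deg B=k=a+2r$, which forces $\Gamma'=\Gamma$ and $A|_R\cong\OO_R$. Vanishing along $R$ is then at most one condition on the sections of $A$, so $h^0(B(-\Gamma))\geq r$. If $r=1$, this contradicts the first paragraph. If $r\geq 2$, then $\Cliff(C)\leq\Cliff(B(-\Gamma))\leq a-1$, again a contradiction.
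\end{proof}

It remains to start the induction in genus $11$. We fix an elliptic curve $F$.

\begin{proposition}\label{septic}
There are a smooth hyperplane section $S\subset Q$ and a smooth curve $D\subset S$ of type $(3,3)$ with the following property. For seven general points $(p_i,q_i)\in D\times F$, there is an embedding $h:F\to Q$ of degree $7$ such that
\begin{equation}\label{interpolation}
h(q_i)=p_i,\qquad h(F)\not\subset S,\qquad H^1\bigl(F,h^*T_Q(-q_1-\cdots-q_7)\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $L\in\mathrm{Pic}^7(F)$. By Atiyah \cite{A}, since $\deg L$ is odd, there is exactly one stable rank $2$ bundle $E$ on $F$ with determinant $L$. It is globally generated, hence an extension of $L$ by $\OO_F$. Stability being open, the \emph{general} class in $\mathrm{Ext}^1(L,\OO_F)=H^0(L)^\vee$ has middle term $E$. In other words, a general hyperplane of $H^0(L)$ has the form $s\wedge H^0(E)$, with $s$ a nowhere vanishing section of $E$.

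Take two general hyperplanes, with corresponding sections $s_1$ and $s_3$. These sections are not proportional, so $s_1\wedge s_3\neq 0$. The intersection of the hyperplanes is base point free, so it contains an element
$$s_1\wedge s_2=s_3\wedge s_4$$
having no zero in common with $s_1\wedge s_3$. Then $s_1,\ldots,s_4$ generate $E$ and define a map $h:F\to Q$ of degree $7$. The bundle $h^*(T_Q(-1))=\mathcal{E}nd_0(E)$ has degree $0$ and no sections, hence its $H^1$ vanishes.

In particular $H^1(h^*T_Q(-x-y))=0$ for all $x,y\in F$. Contracting a given divisor $x+y$ thus imposes three conditions on the deformations of $h$. After a general deformation, which preserves the vanishing, $h$ is therefore an embedding.

Let $S$ be a general hyperplane section of $Q$. Then (\ref{interpolation}) holds for the seven points of $h(F)\cap S$. The vanishing in (\ref{interpolation}) makes the evaluation map
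$$\Mor(F,Q)\times F^7\longrightarrow (Q\times F)^7,\qquad (h,q_1,\ldots,q_7)\mapsto \bigl(h(q_i),q_i\bigr)_{i=1}^7$$
smooth at this point. So an embedding satisfying (\ref{interpolation}) exists for all $(p_i,q_i)$ in a non-empty open set $U\subset(S\times F)^7$. Seven general points of $S$ lie on a smooth curve of type $(3,3)$. We can thus choose such a curve $D$ for which $U\cap(D\times F)^7$ is non-empty, hence dense in $(D\times F)^7$.
\end{proof}

\begin{proposition}\label{eleven}
There is a smooth non-degenerate curve $C\subset Q$ of degree $13$ and genus $11$ with $H^1(N_C)=0$ and $\Cliff(C)=5$.
\end{proposition}

\begin{proof}
Take $D$, general points $(p_i,q_i)$ and $h$ as in Proposition \ref{septic}, and identify $F$ with $h(F)$. Then $F$ meets $S$ transversally, exactly in $\Gamma=\{p_1,\ldots,p_7\}$. As $D$ is a canonical curve of genus $4$, the union $X=D\cup F$ is a non-degenerate nodal curve of degree $13$ and genus $11$. For $p\in\Gamma$, transversality gives an exact sequence
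$$0\longrightarrow N_{D/S}=K_D^{\otimes 3}\longrightarrow N_D^p\longrightarrow N_S|_D(\Gamma-p)=K_D(\Gamma-p)\longrightarrow 0.$$
Hence $H^1(N_D^p)=0$, and Lemma \ref{smoothing} yields a general smoothing $C$ with $H^1(N_C)=0$. If $\Cliff(C)\leq 4$, then $C$ has a $\mathfrak g^1_6$, a $\mathfrak g^2_8$ or a $\mathfrak g^3_{10}$.

\vskip 3pt
\emph{Case of a $\mathfrak g^1_6$.} Lemma \ref{limit} gives a line bundle of degree $n-1$ on $D\cup_{\Gamma'}F$, where $n=|\Gamma'|$, with two independent sections. Its degree on each component is less than $n$, so a section vanishing on one component is zero. The two sections thus define non-constant maps $\phi:D\to\PP^1$ and $\psi:F\to\PP^1$. If $b$ of the $n$ nodes are base points, then
$$\delta:=\deg\phi+\deg\psi\leq n-1-2b,$$
while $\phi(p_i)=\psi(q_i)$ at the other $n-b$ nodes. So the curve
$$\{(p,q)\in D\times F:\phi(p)=\psi(q)\}$$
passes through more than $\delta$ of the general points $(p_i,q_i)$.

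On the other hand $\delta\leq 6$, $\deg\psi\geq 2$ and $\deg\phi\in\{3,4\}$. The maps $\psi$ of a given degree depend on $2\deg\psi$ parameters. The maps $\phi$ depend on $2\deg\phi-3$ parameters, because $D$ has just two pencils of degree $3$, and $h^0(\phi^*T_{\PP^1})=5$ in degree $4$. Dividing by $\mathrm{Aut}(\PP^1)$, we see that the curves above depend on at most $2\delta-6\leq\delta$ parameters. None of them can pass through more than $\delta$ general points, a contradiction.

\vskip 3pt
\emph{Case of a $\mathfrak g^2_8$.} The series is not very ample, since a smooth plane octic has genus $21$. So some divisor of degree $2$ imposes at most one condition on it, and $C$ has a $\mathfrak g^1_6$.

\vskip 3pt
\emph{Case of a $\mathfrak g^3_{10}$.} By Cayley's formula (\cite{ACGH} Chapter VIII, \S 4), the virtual number of effective divisors of degree $4$ imposing at most two conditions on a $\mathfrak g^3_d$ is
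$$\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}{2},$$
and such divisors exist whenever this number is non-zero. For $(d,g)=(10,11)$ it equals $20$. Again $C$ has a $\mathfrak g^1_6$, which has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start from the curve of Proposition \ref{eleven} and apply the operation $C\mapsto C^+$ a total of $a-5$ times. By Proposition \ref{step}, the result is a smooth non-degenerate curve $C\subset Q$ of degree $2a+3$, genus $2a+1$ and Clifford index $a$. Since $\gon(C)\geq a+2$, Lemma \ref{stable} gives $\E|_C\in\BN_C(2a+3,4)$. This bundle has slope $a+\frac32$, and for it the right-hand side of (\ref{mercat}) is $2+\frac{2a+1}{a+1}<4$.
\end{proof}

\section{Stable bundles with $4$ sections on a general curve}

\begin{proposition}\label{general}
For $a\geq 2$, a general curve $C$ of genus $2a+1$ has a non-degenerate embedding in $Q$ of degree $2a+4$ such that
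\begin{equation}\label{vanishing}
H^1(C,T_Q|_C)=0\quad\mbox{and}\quad h^0(C,\OO_C(1))=5.
\end{equation}
\end{proposition}

\begin{proof}
The group $H^1(T_Q|_C)$ vanishes if and only if $H^1(N_C)=0$ and the Kodaira-Spencer map $H^0(N_C)\to H^1(T_C)$ is onto. In that case the deformations of $C$ in $Q$ dominate $\cM_{2a+1}$. It therefore suffices to find one smooth non-degenerate curve satisfying (\ref{vanishing}) for each $a$.

For $a=2$, intersect $Q$ with two general quadrics. These canonical curves have $N_C=\OO_C(2)^{\oplus 2}$ and dominate $\cM_5$, so (\ref{vanishing}) holds by generic smoothness. Suppose next that $C$ satisfies (\ref{vanishing}), and attach a conic $R$. By (\ref{conic}), both $T_Q$ and $\OO_Q(1)$ have the same cohomology on $C\cup R$ as on $C$. By semicontinuity, $C^+$ satisfies (\ref{vanishing}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $f:C\to Q\subset\GG$ be as in Proposition \ref{general}. A general curve of genus $2a+1$ has gonality $a+2$, so $E:=f^*\E$ lies in $\BN_C(2a+4,4)$ by Lemma \ref{stable}.

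We claim that $M:=\Mor(C,\GG)$ has dimension $17$ at $f$. By (\ref{vanishing}), the scheme $\Mor(C,Q)$ is smooth at $f$, of dimension $\chi(T_Q|_C)=3(2a+4)-6a=12$. The group $\mathrm{PGL}(V)$ moves $Q$ through the $5$-dimensional family of smooth hyperplane sections of $\GG$, and a non-degenerate map determines its hyperplane. Hence $\dim_f M\geq 17$. Conversely, the sequence
$$0\longrightarrow T_Q|_C\longrightarrow T_{\GG}|_C\longrightarrow\OO_C(1)\longrightarrow 0$$
shows that the tangent space $H^0(T_{\GG}|_C)$ of $M$ at $f$ has dimension $12+5=17$.

The surjections $V\otimes\OO_C\to E$, taken up to scalars, form an irreducible subset of $M$ through $f$ of dimension $4h^0(E)-1$. Thus $h^0(E)=4$. Every bundle in a neighbourhood of $[E]$ in $\BN_C(2a+4,4)$ then has exactly four independent sections and is generated by them. Giving a map near $f$ amounts to giving such a bundle together with a basis of its sections up to scalars. So, with reduced structures, an open neighbourhood of $f$ in $M$ is a principal $\mathrm{PGL}(V)$-bundle over an open neighbourhood of $[E]$, and
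\[\dim_{[E]}\BN_C(2a+4,4)=17-15=2.\qedhere\]
\end{proof}

\end{document}
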